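\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amscd}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\isarrow}{\overset{\sim}{\longrightarrow}}
\DeclareMathOperator{\im}{im}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem*{antheo}{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{notn}[prop]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{claim}[prop]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Zariski-van~Kampen theorem for higher
homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
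Ch\'eniot and Libgober computed the $n$-th homotopy group of the
complement of a hypersurface of~$\PP^{n+1}$ with isolated singularities
from the variation operators of a pencil. We reprove their theorem by
taking all homology modulo the axis of the pencil. The variation
operators then become ordinary monodromy relations, and no
stratification or local study of the singularities is needed.
\end{abstract}

\section{Introduction}

The theorem of Zariski and van~Kampen (cf.~\cite{Zariski}
and~\cite{vanKampen}) presents the fundamental group of the complement
of a plane curve by means of a pencil of lines. One general line
supplies the generators, and the monodromies around the exceptional
lines supply the relations.

For a hypersurface~$V$ of~$\PP^{n+1}$ with isolated singularities and
$n\geq2$, Libgober~\cite{Annals} showed that the corresponding group is
$\pi_n(\PP^{n+1}-V)$. Ch\'eniot and Libgober~\cite[Theorem~7.1]{CL} then
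obtained the following description of it, of which we give a short proof
(Theorem~\ref{t:main} below).

\begin{antheo}
Let $n\geq2$ and let $V\subset\PP^{n+1}$ be a hypersurface whose
singularities are isolated. Let $(L_t)_{t\in\PP^1}$ be a pencil of
hyperplanes whose axis~$M$ is transverse to~$V$, and let $e\in M-V$.
Write $t_1,\dots,t_N$ for the parameters of the singular sections
$L_t\cap V$ and fix another parameter~$t_0$. If $\Vv_1,\dots,\Vv_N$ are
the variation operators of a good system of loops based at~$t_0$, then
inclusion induces an isomorphism
\begin{equation*}
 \pi_n(L_{t_0}-V,e)\Big/\sum_{i=1}^N\im\Vv_i\isarrow\pi_n(\PP^{n+1}-V,e).
\end{equation*}
\end{antheo}

Both proofs in~\cite{CL} are reductions to earlier theorems. One
compares the~$\Vv_i$ with degeneration operators and appeals to the
affine theorem of~\cite{Annals}. The other applies Ch\'eniot's
quasi-projective second Lefschetz theorem~\cite{London} to the universal
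cover. That homological theorem has since been reproved, and extended to
singular spaces, by Tib\u ar~\cite{Tibar} and by
Hamm~\cite[\S1.5]{Hamm}. Both authors use Whitney stratifications,
localize in Milnor balls at the points where transversality fails, and
identify a boundary homomorphism with a variation operator. Tib\u ar also
has a homotopical version of his method, for $\pi_3$ and
higher~\cite{Tibar2}. A definition of the~$\Vv_i$ that avoids homology
is given in~\cite{CE}.

Our proof rests on one observation. Let $X\supset F\supset A$ be the
universal cover of $\PP^{n+1}-V$ and its parts above $L_{t_0}$ and~$M$.
Since $A$~is affine of dimension $n-1$, the groups $H_n(F)$ and $H_n(X)$
embed in $H_n(F,A)$ and $H_n(X,A)$. Under this embedding, the variation
of a monodromy~$h$ is just $h-\id$. So it suffices to show that
\emph{$H_n(X,A)$ is the group of monodromy coinvariants of $H_n(F,A)$}.
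This statement involves no variation operator, and it follows by
composing three standard isomorphisms (Proposition~\ref{t:coinv}).

The tools themselves are old. Blowing up the axis goes back to Thom and
to~\cite{A-F}, and comparing a section with the axis to~\cite{Lamotke}.
The use of the Thom-Gysin isomorphism along the exceptional sections is
Ch\'eniot's (cf.~\cite{L'Ens}, \cite{London} and~\cite[sections 4
and~6]{CL}). What we add is the reduction above. We also work throughout
on the affine model of~$X$, where homogeneity replaces stratification
theory. Apart from standard algebraic topology and Morse theory, the
proof quotes only Milnor's bouquet theorem, for the cones over the
non-singular sections $M\cap V$ and $L_{t_0}\cap V$. From~\cite{CL} we
take only definitions.

Section~\ref{s:prelim} introduces the cover and its blow up, and
section~\ref{s:var} the monodromies and variation operators.
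Section~\ref{s:coinv} computes $H_n(X,A)$. The theorem is deduced in
section~\ref{s:main}.

\begin{notn}
\begin{enumerate}
\item Varieties are complex. Homology is singular with integer
coefficients, and $C(\,\cdot\,)$ is the singular chain complex.
\item We write $E-V$ for $E-E\cap V$.
\item For a polynomial~$g$, the vector of all partial derivatives
is~$\nabla g$, and the vector of those with respect to a group of
variables~$z$ is~$\partial_zg$.
\end{enumerate}
\end{notn}

\section{Preliminaries}
\label{s:prelim}

\subsection{The pencil in coordinates}

We keep the hypotheses of the theorem and put
$S=\PP^1-\{t_1,\dots,t_N\}$. A good system $\gamma_1,\dots,\gamma_N$
consists of loops that join~$t_0$ to small circles about the~$t_i$ along
arcs meeting only at~$t_0$, go once round these circles and return. We
shall use only the fact that they generate $\pi_1(S,t_0)$.

Choose homogeneous coordinates $(z,w)\in\CC^n\times\CC^2$ with
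$M=\{w=0\}$, and let $f(z,w)$ be a reduced equation of~$V$, of
degree~$d$. If $d=1$, both complements in the theorem are affine spaces,
so we assume $d\geq2$. Regarding $t\in\PP^1$ as a line in~$\CC^2$, we
have $L_t=\{w\in t\}$. After a linear change of~$w$, any given parameter
lies in the chart where $t\in\CC$ and $L_t=\{w_2=tw_1\}$. In this chart
$L_t\cap V$ is defined by
\begin{equation*}
 g_t(y)=f(z,u,tu),\qquad y=(z,u)\in\CC^n\times\CC.
\end{equation*}

Transversality means that $M$~avoids the singular points of~$V$ and is
transverse to the rest of~$V$. By Euler's relation, this gives
\begin{equation}
\label{axis}
 \partial_zf(z,0)\neq0\qquad\text{for }z\neq0.
\end{equation}
As $n\geq2$, it follows that $g_t(z,0)=f(z,0)$ has no multiple factor.
Hence $g_t$~is a reduced equation of $L_t\cap V$, and
\begin{equation}
\label{general}
 \nabla g_t(y)\neq0\qquad\text{for $y\neq0$ and $t\in S$}.
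\end{equation}

\subsection{The affine cover and its sections}

In~$\CC^{n+2}$, let
\begin{equation*}
 X=\{f=1\},\qquad X_t=X\cap\{w\in t\},\qquad A=X\cap\{w=0\}.
\end{equation*}
By Euler's relation these are complex manifolds, of dimensions $n+1$,
$n$ and $n-1$. Put $F=X_{t_0}$. The projection $X\to\PP^{n+1}-V$ is a
$d$-fold covering, in which $X_t$ and~$A$ are the preimages of $L_t-V$
and $M-V$. It is the cover called $W-j(V)$ in~\cite{CL}, formed with the
equation~$-f$. We fix a point $\tilde e\in A$ above~$e$.

Milnor's theorem \cite[Theorem~6.5 and Lemma~9.4]{Milnor} says that, if
a homogeneous polynomial~$g$ in $m+1\geq2$ variables has no critical
point outside the origin, then $\{g=1\}$ is homotopy equivalent to a
bouquet of $m$-spheres. With \eqref{axis} and~\eqref{general}, it gives
the following.

\begin{claim}
\label{t:milnor}
The space~$F$ is $(n-1)$-connected. The space~$A$ is connected and
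$H_n(A)=0$.
\end{claim}

The next lemma is all we need to know about the exceptional sections. It
is a case of the first Lefschetz theorem of Hamm and L\^e~\cite{H-L}. We
prove it directly, by the kind of gradient estimate used for tame
polynomials in~\cite{Broughton}.

\begin{lem}
\label{t:lef}
For every $t\in\PP^1$, the pair $(X_t,A)$ is $(n-1)$-connected. In
particular $H_k(X_t,A)=0$ for $k<n$.
\end{lem}

\begin{proof}
Give $X_t=\{g_t=1\}\subset\CC^{n+1}$ the induced metric, which is
complete. The holomorphic function~$u$ on~$X_t$ has zero set~$A$, and
\begin{equation*}
 |du|=|\partial_zg_t|\,/\,|\nabla g_t|.
\end{equation*}
By~\eqref{axis}, the algebraic cone $\{\partial_zg_t=0\}$ meets the
hyperplane $u=0$ only at the origin, so it is a finite union of lines.
Thus $u$~has finitely many critical points on~$X_t$, none of them
in~$A$. Moreover the quotient above is homogeneous of degree~$0$, so it
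has a positive lower bound on some cone $|u|\leq\delta|z|$. Hence, on
each set $\{|u|\leq R\}$, the norm $|du|$ has a positive lower bound
outside a compact subset.

Take $\varepsilon>0$ smaller than the moduli of the critical values
of~$u$. The radii of the disk $|u|\leq\varepsilon$ lift, orthogonally to
the fibers of~$u$, to paths of bounded speed. By completeness these
paths reach~$A$, so they retract $\{|u|\leq\varepsilon\}$ by deformation
onto~$A$.

Near each critical point, add to~$u$ a small generic linear function of
local holomorphic coordinates, multiplied by a cut-off function equal
to~$1$ near that point. After this compactly supported change, $|u|$~has
finitely many critical points in $\{|u|\geq\varepsilon\}$. At each of
them $\log|u|$ is the real part of a holomorphic function with a
non-degenerate critical point, so the Morse index is~$n$. Completeness
and the lower bound on~$|du|$ (the Palais-Smale condition,
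cf.~\cite{Palais}) allow Morse theory to be applied to~$|u|$ as if it
were proper. So $X_t$~is obtained from $\{|u|\leq\varepsilon\}$, up to
homotopy, by attaching $n$-cells.
\end{proof}

\subsection{Blowing up the axis}

Let
\begin{equation*}
 Y=\{(x,t)\in X\times\PP^1\mid x\in X_t\},\qquad B=A\times\PP^1,
\end{equation*}
with projections $\sigma\colon Y\to X$ and $p\colon Y\to\PP^1$. Above
our chart, $Y$~is given by $g_t(y)=1$, and there $\nabla g_t\neq0$ by
Euler's relation. So $Y$~is a complex manifold and $p$~is a submersion
everywhere, including above the~$t_i$. The fibers of~$p$ are the~$X_t$,
and the closed submanifold~$B$ is transverse to all of them. We put
\begin{equation*}
 Y^*=p^{-1}(S),\qquad B^*=A\times S.
\end{equation*}

\section{Monodromies and variation operators}
\label{s:var}

The monodromies come from an explicit vector field, of the type used by
Kuo~\cite{Kuo}.

\begin{lem}
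\label{t:fibr}
The map $p\colon Y^*\to S$ is a fiber bundle, with local trivializations
that restrict to the product structure of $B^*=A\times S$.
\end{lem}

\begin{proof}
Let $t(s)$, $0\leq s\leq1$, be a smooth path in~$S$ lying in our chart.
On $\CC^{n+1}-\{0\}$, the equation
\begin{equation*}
 \dot y=-\,\dot t\;\frac{\partial g_t}{\partial t}(y)\;
 \frac{\overline{\nabla g_t(y)}}{|\nabla g_t(y)|^2}
\end{equation*}
makes sense by~\eqref{general}, and $g_t(y)$ is constant along its
solutions. The right-hand side is homogeneous of degree~$1$ in~$y$, so
$|\dot y|\leq c|y|$ for a constant~$c$, and the solutions exist for
all~$s$. The right-hand side vanishes where $u=0$, because $u$~divides
$\partial g_t/\partial t$. The flow therefore carries $X_{t(0)}$
diffeomorphically onto $X_{t(s)}$ and fixes~$A$ pointwise. Applied to
the radii of a small disk of~$S$, it gives the required trivialization.
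\end{proof}

Consequently, above each~$\gamma_i$ there is a continuous family of
homeomorphisms $F\to X_{\gamma_i(s)}$ that starts from the identity and
fixes~$A$ pointwise. Choose any such family and let $h_i\colon F\to F$
be its last member. The induced automorphism~$\bar h_{i*}$ of $H_n(F,A)$
is the monodromy along~$\gamma_i$ of the pair of bundles $(Y^*,B^*)$.

Lifting to the cover and then applying the Hurewicz homomorphisms, we
get
\begin{align*}
 \alpha&\colon\ \pi_n(L_{t_0}-V,e)\isarrow\pi_n(F,\tilde e)
   \longrightarrow H_n(F),\\
 \bar\alpha&\colon\ \pi_n(L_{t_0}-V,M-V,e)\isarrow\pi_n(F,A,\tilde e)
   \longrightarrow H_n(F,A).
\end{align*}
By Claim~\ref{t:milnor}, Lemma~\ref{t:lef} and the absolute and relative
Hurewicz theorems, $\alpha$~is bijective and $\bar\alpha$~is surjective.

\begin{dfn}[{cf.~\cite[section~5]{CL}}]
\label{t:var}
The homological variation operator $\var_i\colon H_n(F,A)\to H_n(F)$
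sends the class of a relative cycle~$\xi$ to the class of the absolute
cycle $h_i(\xi)-\xi$. The homotopical variation operator is
$\Vv_i=\alpha^{-1}\circ\var_i\circ\bar\alpha$.
\end{dfn}

Let $j\colon H_n(F)\to H_n(F,A)$ be the natural map. The definition and
the surjectivity of~$\bar\alpha$ give at once
\begin{equation}
\label{link}
 j\circ\var_i=\bar h_{i*}-\id
 \qquad\text{and}\qquad
 \alpha(\im\Vv_i)=\im\var_i.
\end{equation}

\section{The homology of the cover modulo the axis}
\label{s:coinv}

We come to the statement about coinvariants announced in the
introduction.

\begin{prop}
\label{t:coinv}
We have $H_k(X,A)=0$ for $k<n$, and inclusion induces an isomorphism
\begin{equation*}
 H_n(F,A)\Big/\sum_{i=1}^N\im(\bar h_{i*}-\id)\isarrow H_n(X,A).
\end{equation*}
\end{prop}

\begin{proof}
Factor the inclusion as
\begin{equation*}
 (F,A)\longrightarrow(Y^*,B^*)\longrightarrow(Y,B)
 \overset{\sigma}{\longrightarrow}(X,A).
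\end{equation*}

\emph{The first map.} By Lemma~\ref{t:fibr} there is a Leray-Serre
spectral sequence
\begin{equation*}
 E^2_{a,b}=H_a\bigl(S;H_b(F,A)\bigr)\Longrightarrow H_{a+b}(Y^*,B^*),
\end{equation*}
with local coefficients. Its rows $b<n$ vanish by Lemma~\ref{t:lef}. So
$H_k(Y^*,B^*)=0$ for $k<n$, and the first map identifies $H_n(Y^*,B^*)$
with~$E^2_{0,n}$, the coinvariants of $\pi_1(S,t_0)$ in $H_n(F,A)$.
Since the~$\gamma_i$ generate $\pi_1(S,t_0)$, this is the quotient in
the statement. It remains to see that the other two maps induce
isomorphisms in degrees $k\leq n$.

\emph{The second map.} Consider the complex
\begin{equation*}
 Q=C(Y,B)/C(Y^*,B^*)=C(Y,Y^*)/C(B,B^*).
\end{equation*}
The set $Y-Y^*$ is the disjoint union of the~$X_{t_i}$. It is a closed
complex submanifold of codimension~$1$ in~$Y$, transverse to~$B$. The
Thom isomorphisms therefore identify $H_k(B,B^*)\to H_k(Y,Y^*)$ with the
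map
\begin{equation*}
 \bigoplus_{i=1}^NH_{k-2}(A)\longrightarrow
 \bigoplus_{i=1}^NH_{k-2}(X_{t_i})
\end{equation*}
induced by the inclusions. By Lemma~\ref{t:lef}, this map is bijective
for $k\leq n$ and surjective for $k=n+1$. The second expression for~$Q$
then shows that $H_k(Q)=0$ for $k\leq n+1$. By the first expression,
$H_k(Y^*,B^*)\to H_k(Y,B)$ is bijective for $k\leq n$.

\emph{The third map.} The map~$\sigma$ is proper and surjective, with
$\sigma^{-1}(A)=B$, and it is injective outside~$B$. So it induces a
homeomorphism $Y/B\to X/A$. The closed submanifolds $B$ and~$A$ have
tubular neighborhoods, so the homology of each pair is the reduced
homology of its quotient. Thus $H_k(Y,B)\to H_k(X,A)$ is bijective for
all~$k$.
\end{proof}

To return to homotopy groups we need the connectivity of~$X$. This is
known (cf.~\cite{Annals}), and it also follows from what we have proved.

\begin{coro}
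\label{t:conn}
The space~$X$ is $(n-1)$-connected.
\end{coro}

\begin{proof}
For $k<n$, the map $H_k(A)\to H_k(X)$ is surjective by the proposition,
and it factors through~$H_k(F)$. So, by Claim~\ref{t:milnor}, $X$~is
connected and $H_k(X)=0$ for $0<k<n$. By the Hurewicz theorem, it
remains to show that every loop in~$X$ is freely homotopic to a
constant.

By general position, the loop can be moved off $A$ and the~$X_{t_i}$,
which have real codimension at least~$2$. It is then the image
under~$\sigma$ of a loop in~$Y^*$. The fiber~$F$ of $Y^*\to S$ is simply
connected, so the latter loop can be deformed into the section
$\{\tilde e\}\times S$. This section is sent by~$\sigma$ to a point.
\end{proof}

\section{The Zariski-van Kampen theorem in higher dimensions}
\label{s:main}

\begin{theo}
\label{t:main}
Let $n\geq2$ and let $V\subset\PP^{n+1}$ be a hypersurface whose
singularities are isolated. Let $(L_t)_{t\in\PP^1}$ be a pencil of
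hyperplanes whose axis~$M$ is transverse to~$V$, and let $e\in M-V$.
Write $t_1,\dots,t_N$ for the parameters of the singular sections
$L_t\cap V$ and fix another parameter~$t_0$. If $\Vv_1,\dots,\Vv_N$ are
the variation operators (Definition~\ref{t:var}) of a good system of
loops based at~$t_0$, then inclusion induces an isomorphism
\begin{equation*}
 \pi_n(L_{t_0}-V,e)\Big/\sum_{i=1}^N\im\Vv_i\isarrow\pi_n(\PP^{n+1}-V,e).
\end{equation*}
\end{theo}

\begin{proof}
Since $H_n(A)=0$, the inclusion of~$F$ in~$X$ gives a commutative
diagram with exact rows:
\begin{equation*}
\begin{CD}
 0 @>>> H_n(F) @>j>> H_n(F,A) @>\partial>> H_{n-1}(A)\\
 @.     @VV\iota V   @VV\bar\iota V        @|\\
 0 @>>> H_n(X) @>>>  H_n(X,A) @>\partial>> H_{n-1}(A).
\end{CD}
\end{equation*}
It shows that the subgroup $j(H_n(F))$ is the full preimage
under~$\bar\iota$ of the subgroup~$H_n(X)$. By
Proposition~\ref{t:coinv}, $\bar\iota$~is surjective, hence so
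is~$\iota$. By the same proposition and~\eqref{link},
\begin{equation*}
 j(\ker\iota)=\ker\bar\iota=\sum_{i=1}^N\im(\bar h_{i*}-\id)
 =j\Bigl(\sum_{i=1}^N\im\var_i\Bigr).
\end{equation*}
As $j$~is injective,
$\ker\iota=\sum_i\im\var_i=\alpha\bigl(\sum_i\im\Vv_i\bigr)$.

Finally, $F$ and~$X$ are $(n-1)$-connected (Claim~\ref{t:milnor} and
Corollary~\ref{t:conn}). So the covering projection and the Hurewicz
isomorphisms identify~$\iota$ with the map
$\pi_n(L_{t_0}-V,e)\to\pi_n(\PP^{n+1}-V,e)$ induced by inclusion. On the
source this identification is~$\alpha$, and the theorem follows.
\end{proof}

\begin{rem}
The quadric $f=\sum z_k^2+w_1^2+w_2^2$ shows why the coinvariants must
be taken modulo the axis. Here $X\simeq S^{n+1}$ and
$(F,A)\simeq(S^n,S^{n-1})$, and both monodromies act as the reflection
$u\mapsto-u$. The coinvariants of $H_n(F)$ are $\ZZ/2\ZZ$, although
$H_n(X)=0$. On $H_n(F,A)=\ZZ^2$ the reflection exchanges the two
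hemispheres, so the coinvariants are $\ZZ=H_n(X,A)$, in agreement with
Proposition~\ref{t:coinv}.
\end{rem}

\begin{rem}
Theorem~\ref{t:main} is the full statement of~\cite{CL}, including the
case $n=2$. The results of \cite{London}, \cite{Tibar} and~\cite{Hamm}
apply to more general spaces, where $H_n(A)$ need not vanish, and we do
not claim to reprove them in that generality.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A-F} A.~Andreotti and T.~Frankel, The second Lefschetz theorem
on hyperplane sections, in \emph{Global Analysis (Papers in Honor of
K.~Kodaira)}, Univ.\ Tokyo Press, 1969, 1--20.

\bibitem{Broughton} S.~A.~Broughton, Milnor numbers and the topology of
polynomial hypersurfaces, \emph{Invent.\ Math.} \textbf{92} (1988),
217--241.

\bibitem{L'Ens} D.~Ch\'eniot, Topologie du compl\'ementaire d'un
ensemble alg\'ebrique projectif, \emph{Enseign.\ Math.} (2) \textbf{37}
(1991), 293--402.

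\bibitem{London} D.~Ch\'eniot, Vanishing cycles in a pencil of
hyperplane sections of a non-singular quasi-projective variety,
\emph{Proc.\ London Math.\ Soc.} (3) \textbf{72} (1996), 515--544.

\bibitem{CE} D.~Ch\'eniot and C.~Eyral, Homotopical variations and
high-dimensional Zariski-van Kampen theorems, \emph{Trans.\ Amer.\
Math.\ Soc.} \textbf{358} (2006), 1--10.

\bibitem{CL} D.~Ch\'eniot and A.~Libgober, Zariski-van Kampen theorem
for higher homotopy groups, \emph{J.~Inst.\ Math.\ Jussieu} \textbf{2}
(2003), 495--527. Cited from arXiv:math/0203019.

\bibitem{Hamm} H.~A.~Hamm, Semi-local Zariski-van Kampen theorems,
arXiv:2611.32880 (2026).

\bibitem{H-L} H.~A.~Hamm and L\^e D\~ung Tr\'ang, Un th\'eor\`eme de
Zariski du type de Lefschetz, \emph{Ann.\ Sci.\ \'Ecole Norm.\ Sup.} (4)
\textbf{6} (1973), 317--355.

\bibitem{vanKampen} E.~R.~van Kampen, On the fundamental group of an
algebraic curve, \emph{Amer.\ J.~Math.} \textbf{55} (1933), 255--260.

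\bibitem{Kuo} T.-C.~Kuo, On $C^0$-sufficiency of jets of potential
functions, \emph{Topology} \textbf{8} (1969), 167--171.

\bibitem{Lamotke} K.~Lamotke, The topology of complex projective
varieties after S.~Lefschetz, \emph{Topology} \textbf{20} (1981),
15--51.

\bibitem{Annals} A.~Libgober, Homotopy groups of the complements to
singular hypersurfaces,~II, \emph{Ann.\ of Math.} (2) \textbf{139}
(1994), 117--144.

\bibitem{Milnor} J.~Milnor, \emph{Singular Points of Complex
Hypersurfaces}, Ann.\ of Math.\ Studies~61, Princeton Univ.\ Press,
1968.

\bibitem{Palais} R.~S.~Palais, Morse theory on Hilbert manifolds,
\emph{Topology} \textbf{2} (1963), 299--340.

\bibitem{Tibar} M.~Tib\u ar, Vanishing cycles of pencils of
hypersurfaces, \emph{Topology} \textbf{43} (2004), 619--633.

\bibitem{Tibar2} M.~Tib\u ar, The Zariski-Lefschetz principle for higher
homotopy groups of nongeneric pencils, arXiv:math/0207108.

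\bibitem{Zariski} O.~Zariski, On the problem of existence of algebraic
functions of two variables possessing a given branch curve, \emph{Amer.\
J.~Math.} \textbf{51} (1929), 305--328.

\end{thebibliography}

\end{document}
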